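\documentclass[oneside,12pt,reqno]{amsart}
\usepackage[margin=.95in]{geometry}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{example}{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\zp}{\Z_{(p)}}
\newcommand{\M}{\mathrm M}
\newcommand{\Mb}{\overline{\mathrm M}}
\newcommand{\QM}{\mathrm{QM}}
\newcommand{\V}{\mathrm V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\AH}{\operatorname{AH}}
\newcommand{\ff}{\widetilde\omega}

\title{Quasimodular forms modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

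\begin{document}

\begin{abstract}
Let $p\geq5$ be prime. We determine all congruences modulo all powers of $p$ between quasimodular forms on $\mathrm{SL}_2(\Z)$, of one weight or of mixed weights, by constructing explicit bases for the $p$-integral forms. The graded ring of these forms has one defining relation in each of the weights $p+1,\,2p,\,p^2+p,\,2p^2,\dots$. As an application we prove that, modulo $p^m$ and up to a power of $E_{p-1}$, every modular form of weight $k$ is a quasimodular form of weight at most $2\sqrt{p^{m+1}k}$. The exponent of $k$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p\geq5$. For even $k\geq2$ put
\[
G_k:=-\frac{B_k}{2k}+\sum_{n\geq1}\sigma_{k-1}(n)q^n,
\]
and let $E_k$ be the multiple of $G_k$ with constant term $1$. A $q$-series is \emph{$p$-integral} if its coefficients lie in $\zp$. The $p$-integral modular forms on $\mathrm{SL}_2(\Z)$ make up the graded ring $\M=\bigoplus\M_k=\zp[E_4,E_6]$. The operator $\theta=q\,d/dq$ does not act on this ring, but it does act on the ring $\Q[E_2,E_4,E_6]$ of quasimodular forms. Put
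\[
A:=E_{p-1}\in\M_{p-1},\qquad B:=12\,\theta A-(p-1)E_2A\in\M_{p+1}.
\]
The theory of modular forms modulo $p$ of Swinnerton-Dyer \cite{SwD} and Serre \cite{Se} rests on the congruences
\begin{equation}\label{eq:modp}
A\equiv1,\qquad E_2A\equiv B\pmod p.
\end{equation}

The first of these relates forms of different weights. Its analogue for prime powers is the subject of Katz's work \cite{K2}, which gives generators for the congruences modulo $p^m$ among modular forms. The second congruence governs $\theta$, and less is known about its analogue. Chen and Kiming \cite{CK} expanded $E_2$ modulo $p^m$ in terms of modular forms. Ahlgren, Hanson, Raum and Richter \cite[Thm.~1.2]{AHRR} proved that
\begin{equation}\label{eq:modp2}
E_2A\equiv B+pE_{p+1}^p\pmod{p^2},
\end{equation}
and this congruence is an essential tool in the study of theta cycles modulo $p^2$ in \cite{ARR}.

We read \eqref{eq:modp2} as saying that $(E_2A-B)/p$ is a $p$-integral quasimodular form congruent to $E_2^p$ modulo $p$. This is a new congruence, in weight $2p$, and it can again be divided by $p$. In this paper we continue the process indefinitely and prove that it accounts for every congruence.

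Let $\QM_k$ be the module of $p$-integral quasimodular forms of weight $k$, and let $\QM=\bigoplus\QM_k$. The rank of $\QM_k$ is the number $d(k)$ of monomials of weight $k$ in $E_2,E_4,E_6$. Define
\[
w_n:=p^{\lfloor n/2\rfloor}+p^{\lceil n/2\rceil}\qquad(n\geq0),
\]
so that $w_0=2$, $w_1=p+1$ and $w_{n+2}=pw_n$. Fix a set $\cH$ of monomials in $E_4$ and $E_6$ which is a basis of $\F_p[E_4,E_6]/(A,B)$; it has $(p^2-1)/24$ elements. Given a sequence $(y_n)$, an integer $a=\sum a_np^n$ with digits $0\leq a_n<p$, and $h\in\cH$, we write
\[
y^{[a]}:=\prod_n y_n^{a_n},\qquad \phi(h,a):=\wt(h)+(p+1)a.
\]
The \emph{filtration} $\omega(f)$ is the least weight of a modular form congruent to $f$ modulo $p$. Our main result is the following.

\begin{theorem}\label{thm:basis}
The recursion \eqref{eq:yn} below defines forms $y_n\in\QM_{w_n}$, with $y_0=E_2$, which have the following properties.
\begin{enumerate}
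\item The products $A^b\,h\,y^{[a]}$, where $a,b\geq0$ and $h\in\cH$, form a $\zp$-basis of $\QM$.
\item If $f=\sum c_{b,h,a}\,A^bh\,y^{[a]}\in\QM_k$ is nonzero modulo $p$, then
\[
\omega(f)=\max\{\phi(h,a):\ p\nmid c_{b,h,a}\}.
\]
\end{enumerate}
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item Two forms in $\QM_k$ are therefore congruent modulo $p^m$ if and only if their coordinates in this basis are.
\item The form $y_n$ has filtration $(p+1)p^n$, which is roughly the square of its weight. The cases $n=0$ and $n=1$ correspond to \eqref{eq:modp} and \eqref{eq:modp2}.
\item Suppose that the $p$-integral modular forms on $\Gamma_0(N)$ or $\Gamma_1(N)$ are free over $\M$, with a homogeneous basis $f_1,\dots,f_r$. Then the products $f_iA^bh\,y^{[a]}$ form a basis for the $p$-integral quasimodular forms on that group. Indeed, multiplication by a large power of $A$ shows that a homogeneous sum $\sum f_ig_i$ with $g_i\in\QM$ vanishes modulo $p$ only if every $g_i$ does.
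\end{enumerate}
\end{remarks}

\begin{example}
For $p=5$ we have $A=E_4$, $B=-4E_6$ and $\cH=\{1\}$, and the weights $w_n$ are $2,6,10,30,50,150,\dots$. One finds that
\[
y_1=-\frac{3E_2E_4+2E_6}{360}=-\frac1{72}+q+123q^2+\cdots\equiv E_2^5+E_2\pmod5.
\]
The basis of $\QM_{12}$ is
\[
E_4^3,\quad E_4^2y_0^2,\quad E_4y_0^4,\quad E_4y_0y_1,\quad y_0^3y_1,\quad y_1^2,\quad y_0y_2,
\]
and these forms have filtrations $0,12,24,36,48,60,156$.
\end{example}

The next result covers congruences between forms of different weights. Let $\QM_{\leq k}$ be the module of $p$-integral series which are sums of quasimodular forms of weights at most $k$; the summands need not be $p$-integral. These are the quasimodular analogues of Katz's divided congruences. After $E_2$ has been adjoined, they have a simple basis which respects the weight.

\begin{theorem}\label{thm:mixed}
The recursion \eqref{eq:xn} below defines elements $x_n\in\QM_{\leq p^n(p-1)}$ such that, for every $k$, the products
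\[
x^{[b]}\,h\,y^{[a]}\qquad\text{with}\qquad (p-1)b+\wt\bigl(h\,y^{[a]}\bigr)\leq k
\]
form a $\zp$-basis of $\QM_{\leq k}$.
\end{theorem}

We now describe the ring structure of $\QM$. Put $T_0:=B$ and $T_n:=y_{n-1}^p$ for $n\geq1$, so that $T_n$ has weight $w_{n+1}$.

\begin{theorem}\label{thm:relations}
For $n\geq0$ the expansion of $T_n$ in the basis of Theorem~\ref{thm:basis} has the form
\begin{equation}\label{eq:rel}
T_n=A^{(w_{n+1}-w_n)/(p-1)}\,y_n+r_n-p\,u_n\,y_{n+1}.
\end{equation}
Here $u_n\in1+p\zp$, and $r_n$ is a combination of basis elements with $a<p^{n+1}$, in which those with $\phi(h,a)\geq(p+1)p^n$ have coefficients divisible by $p$. These relations generate all relations among the generators $E_4,E_6,y_0,y_1,\dots$ of the $\zp$-algebra $\QM$.
\end{theorem}

From this we can count the congruences among the monomials in $E_2,E_4,E_6$ and bound their moduli.

\begin{theorem}\label{thm:index}\leavevmode
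\begin{enumerate}
\item The monomials of weight $k$ in $E_2,E_4,E_6$ span a submodule of $\QM_k$ of index $p^\nu$, where
\[
\nu=\sum_{n\geq1}\sum_{j\geq1}d(k-jw_n).
\]
\item Let $F\in\zp[E_2,E_4,E_6]$ be a polynomial of weight $k$ whose coefficients are not all divisible by $p$. If its $q$-expansion vanishes modulo $p^m$, where $m\geq1$, then
\[
m\leq\frac{(2p-1)k-2p}{2p(p-1)}.
\]
Equality is attained when $k=2p^j$ with $j\geq1$.
\end{enumerate}
\end{theorem}

By \cite[Thm.~1.1]{AHRR} and its extension in \cite{ACW}, an Eisenstein series $G_k$ with $k\geq4$ and $(p-1)\nmid k$ is congruent modulo $p^m$ to a power of $A$ times a modular form of weight at most $mp$. For a general modular form no reduction of the weight is possible, even modulo $p$. Our last result shows that this changes once quasimodular forms are allowed.

\begin{theorem}\label{thm:sqrt}
Let $f\in\M_k$ and let $m\geq1$. Then there are $n\geq0$ and $g\in\QM_{k'}$, where $k'=k-n(p-1)$, such that
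\[
f\equiv E_{p-1}^n\,g\pmod{p^m}\qquad\text{and}\qquad k'\leq2\sqrt{p^{m+1}k}.
\]
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item The modules $A^n\QM_{k-n(p-1)}$ are nested, $d(k')\sim k'^2/48$, and $\M_k$ has rank about $k/12$. Hence no bound of smaller order than $\sqrt k$ can hold for all $f\in\M_k$.
\item A familiar reduction of this kind is Ramanujan's congruence $\Delta\equiv\theta G_2\pmod5$, which replaces weight $12$ by weight $4$.
\item Our results describe the ring in which the theta cycles modulo $p^m$ lie. We do not compute the coordinates of $\theta^if$, so we do not determine the cycles themselves. We also do not treat $p=2,3$.
\end{enumerate}
\end{remarks}

Section~\ref{sec:background} collects the facts which we need, and Theorem~\ref{thm:basis} is proved in Section~\ref{sec:basis}. The forms $y_n$ are Artin--Hasse coordinates of a Jacobi theta function in two variables. Their integrality is the phenomenon behind the sigma function of Mazur and Tate \cite{MT}, and the choice of the weights $p^i+p^j$ was suggested by the generators $b_{(i)}\circ b_{(j)}$ of Ravenel and Wilson \cite{RW}. We compute their filtrations using Dwork's Frobenius equation for the unit root line \cite{Dw}. Theorem~\ref{thm:mixed} is proved in Section~\ref{sec:mixed}, using the diamond operators as in \cite{K2}. The remaining theorems are deduced in Section~\ref{sec:rest}.

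\section{Background}\label{sec:background}

Let $\Mb=\M/p\M$, a polynomial ring over $\F_p$ in $E_4$ and $E_6$. By \cite[\S3]{SwD}, the elements $A$ and $B$ are coprime in $\Mb$, and the kernel of the $q$-expansion map $\Mb\to\F_p[\![q]\!]$ is generated by $A-1$. In particular this map is injective in each weight, and a nonzero element of weight $k$ has filtration $k$ if and only if it is not divisible by $A$. Also, $A$ is prime to $\Delta=(E_4^3-E_6^2)/1728$. Since $A,B$ is a regular sequence, $\Mb$ is free over $\F_p[A,B]$ with basis $\cH$, and
\begin{equation}\label{eq:H}
\sum_{h\in\cH}t^{\wt(h)}=\frac{(1-t^{p-1})(1-t^{p+1})}{(1-t^4)(1-t^6)}.
\end{equation}
Thus $\wt(h)\leq2p-10$ for all $h\in\cH$.

Let $\cS\subset\cT$ be the $p$-adic completions of $\M[\Delta^{-1}]$ and $\M[\Delta^{-1},A^{-1}]$. Since $\cS/p\cS$ injects into $\cT/p\cT$, we have
\begin{equation}\label{eq:sat}
\cS[1/p]\cap\cT=\cS.
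\end{equation}
Let $\V_k\subset\cT$ be the closure of the weight $k$ part of $\M[A^{-1}]$. The $q$-expansion map embeds $\V_k/p^m\V_k$ in $(\Z/p^m\Z)[\![q]\!]$, so a congruence in $\V_k$ may be read either in $\cT$ or on $q$-expansions. We have $E_2\in\V_2$ by \cite[\S2]{Se}, and hence $\QM_k\subset\V_k$.

We adapt the factor filtration of \cite{ARR}. For $f\in\V_k$ let $\ff_m(f)$ be the least number $k+(p-1)e$, with $e\in\Z$, such that $A^ef$ is congruent modulo $p^m$ to an element of $\M_{k+(p-1)e}$. It is $-\infty$ if $f\equiv0\pmod{p^m}$. For $g\in\V_l$ and $f'\in\V_k$ we have
\begin{equation}\label{eq:ff}
\begin{gathered}
\ff_m(fg)\leq\ff_m(f)+\ff_m(g),\qquad \ff_m(f+f')\leq\max\{\ff_m(f),\ff_m(f')\},\\
\ff_m(Af)=\ff_m(f),\qquad \ff_{m+1}(pf)=\ff_m(f).
\end{gathered}
\end{equation}
Since $\Delta$ is not a zero divisor in $\M/(p^m,A)$, we also have
\begin{equation}\label{eq:pole}
f\in A^{-e}\cS+p^m\cT\quad\Longrightarrow\quad\ff_m(f)\leq k+(p-1)e.
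\end{equation}

Next we recall the relation between $E_2$ and Frobenius; see \cite[\S2.1 and Appendix 2]{K1} and \cite{K3}. Let $\sigma$ be the endomorphism of $\cS$ and of $\cT$ given by $E_4\mapsto E_4^p$ and $E_6\mapsto E_6^p$. The first de Rham cohomology of the curve $y^2=4x^3-\frac1{12}E_4x+\frac1{216}E_6$ over $\cS$ carries a $\sigma$-linear Frobenius $\Phi$. It has a basis $\xi=dx/y$, $\eta$, where $\eta$ is a suitable $\zp^\times$-multiple of $x\,dx/y$, with the following properties. First,
\[
\Phi\eta=\alpha\eta+\beta\xi,\qquad \Phi\xi=p(\gamma\eta+\delta\xi),\qquad \alpha,\beta,\gamma,\delta\in\cS,
\]
where $\alpha\delta-\beta\gamma=1$ by Poincar\'e duality, and $\alpha\equiv A\pmod p$ is the Hasse invariant. Second, the unit root line over $\cT$, which is stable under $\Phi$, is spanned by $\eta+E_2\xi$. Therefore
\begin{equation}\label{eq:dwork}
E_2=\frac{\beta+p\delta E_2^\sigma}{\alpha+p\gamma E_2^\sigma}=\frac\beta\alpha+\frac{pE_2^\sigma}{\alpha(\alpha+p\gamma E_2^\sigma)}.
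\end{equation}
Comparison with \eqref{eq:modp} gives $\beta\equiv B\pmod p$.

For an integer $\lambda$ prime to $p$, let $\langle\lambda\rangle$ be the automorphism of $\Q[E_2,E_4,E_6]$ which is multiplication by $\lambda^k$ in weight $k$. Katz \cite[\S1]{K2} proved that if $f\in\Q[E_4,E_6]$ has a $p$-integral $q$-expansion, then so does $\langle\lambda\rangle f$. The same is true for $f\in\Q[E_2,E_4,E_6]$. To see this, replace $E_2$ by a modular form which is congruent to it modulo $p^j$ and whose weight is congruent to $2$ modulo $p^{j-1}(p-1)$, and let $j\to\infty$.

Finally, let $\Lambda=\zp[\![q]\!]$, and recall that the Artin--Hasse series
\[
\AH(X)=\exp\Bigl(\sum_{r\geq0}X^{p^r}/p^r\Bigr)=1+X+\cdots
\]
has coefficients in $\zp$. Let $F$ be a power series over $\Lambda$ in one or several variables $t$, with $F(0)=1$. By induction on the degree there is a unique factorization $F=\prod_{\mathbf a\neq0}\AH(c_{\mathbf a}t^{\mathbf a})$ with $c_{\mathbf a}\in\Lambda$. We call the $c_{\mathbf a}$ the \emph{coordinates} of $F$. Each $c_{\mathbf a}$ is the coefficient of $t^{\mathbf a}$ in $F$ plus a universal polynomial over $\zp$ in the coefficients of lower degree. The coefficient of $t^{\mathbf a}$ in $\log F$ is
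\begin{equation}\label{eq:ghost}
\sum_{p^r\mid\mathbf a}p^{-r}c_{\mathbf a/p^r}^{\,p^r}.
\end{equation}

\section{Proof of Theorem~\ref{thm:basis}}\label{sec:basis}

The proof has four steps. We first construct the forms $y_n$. Then we find the most polar term of $E_2$ along $A=0$ modulo each power of $p$. From this we deduce that $y_n$ is congruent to $B^{p^n}$ plus a form of lower filtration, which makes the proposed basis linearly independent modulo $p$. A count then shows that it spans.

\subsection{The forms $y_n$}
Put $u=e^z=1+s$. We use the classical identity (see for example \cite[\S3]{Z})
\[
\Theta(z):=(u^{1/2}-u^{-1/2})\prod_{n\geq1}\frac{(1-q^nu)(1-q^nu^{-1})}{(1-q^n)^2}=z\exp\Bigl(-2\sum_{k\geq2\text{ even}}G_k\frac{z^k}{k!}\Bigr).
\]
With primes denoting derivatives in $z$, set
\[
\wp:=-(\log\Theta)''-2G_2=z^{-2}+2\sum_{k\geq4\text{ even}}G_k\frac{z^{k-2}}{(k-2)!},\qquad t:=-2\wp/\wp'.
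\]
Then $t=z+\cdots$ is odd in $z$. We write the inverse series as
\[
z=\ell(t)=\sum_{a\geq1}\ell_a\frac{t^a}a.
\]
By homogeneity $\ell_a$ is a modular form of weight $a-1$ with rational coefficients. Define
\[
K(t_1,t_2):=\frac{\Theta(\ell(t_1)+\ell(t_2))}{t_1+t_2}.
\]
For $n\geq0$ put $i=\lfloor n/2\rfloor$ and $j=\lceil n/2\rceil$, and let $g_n$ be the coefficient of $t_1^{p^i}t_2^{p^j}$ in $12\log K$. We define $y_n$ by
\begin{equation}\label{eq:yn}
y_n:=g_n-\sum_{1\leq r\leq n/2}p^{-r}y_{n-2r}^{\,p^r}.
\end{equation}

\begin{lemma}\label{lem:y}
We have $y_0=E_2$ and $y_n\in\QM_{w_n}$. Moreover,
\begin{equation}\label{eq:gn}
g_n=p^{-n}(\nu_nE_2+\mu_n),
\end{equation}
where $\mu_n\in\M_{w_n}$, $\nu_n\in\M_{w_n-2}$, and $\nu_n=A^{(w_n-2)/(p-1)}$ in $\Mb$.
\end{lemma}

\begin{proof}
The product formula shows that $\Theta\in s(1+s\Lambda[\![s]\!])$. Since $d/dz=(1+s)\,d/ds$, both $s^2\wp$ and $-\frac12s^3\wp'$ lie in $1+s\Lambda[\![s]\!]$. Hence $t\in s(1+s\Lambda[\![s]\!])$, and by inversion $u=u(t)\in1+t+t^2\Lambda[\![t]\!]$. Applying \eqref{eq:ghost} to $\log u(t)=\ell(t)$, we see that each $\ell_{p^i}$ is $p$-integral and congruent to $1$ modulo $p$.

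The series $u(t_1)u(t_2)-1$ vanishes for $t_2=-t_1$. It is therefore $t_1+t_2$ times a series over $\Lambda$ with constant term $1$. It follows that $K\in\Lambda[\![t_1,t_2]\!]$ and $K(0,0)=1$. By \eqref{eq:ghost} and \eqref{eq:yn}, $y_n$ is the coordinate of $K^{12}$ with index $(p^i,p^j)$, so it is $p$-integral.

By homogeneity $g_n$ is quasimodular of weight $w_n$. Since $p^rw_{n-2r}=w_n$, so is $y_n$. The only term of $12\log K$ which involves $E_2$ is $\frac12E_2(\ell(t_1)+\ell(t_2))^2$. This gives \eqref{eq:gn} with $\nu_n=\ell_{p^i}\ell_{p^j}\equiv1\pmod p$ and with $\mu_n$ modular. By \eqref{eq:yn} the series $p^ng_n$ is $p$-integral, and hence so is $\mu_n$. Finally $y_0=E_2$, because $\M_2=0$.
\end{proof}

\subsection{The series $E_2$ modulo $p^m$}
Define $d_0:=1$ and $d_{j+1}:=pd_j+2$, so that
\[
2+(p-1)d_j=(p+1)p^j.
\]
The following lemma is a form of the logarithmic convergence of $E_2$ in which the leading terms are made explicit; compare \cite{MST} and \cite[Prop.~1]{CK}.

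\begin{lemma}\label{lem:E2}
For each $m\geq1$ there are $C_0,\dots,C_{m-1}\in\cS$ such that
\[
E_2\equiv\sum_{j=0}^{m-1}p^j\,\frac{B^{p^j}+AC_j}{A^{d_j}}\pmod{p^m\cT}.
\]
\end{lemma}

\begin{proof}
Put $\epsilon_j=d_j-1=(p+1)(p^j-1)/(p-1)$. Then $\epsilon_{j+1}=p\epsilon_j+p+1$, and $\epsilon_i+\epsilon_j<\epsilon_{i+j}$ for $i,j\geq1$. Let $\cL$ be the closure in $\cT$ of $\sum_{j\geq1}p^jA^{-\epsilon_j}\cS$, and let $\cN=A\cL\subset\cL$. We have
\[
\cL^2\subset\cN,\qquad p\cL\subset\cN,\qquad pA^{-p}\cS\subset\cN.
\]
Hence $1+\cN$ is a group which contains $\alpha/A$ and $A^\sigma/A^p$, and multiplication by this group preserves each coset of $\cN$ in $\cS+\cL$. Set
\[
Z:=\sum_{j\geq1}p^jB^{p^j}A^{-\epsilon_j}\in\cL.
\]
It suffices to show that $AE_2\in B+Z+\cN$.

By \eqref{eq:dwork}, $AE_2$ is a fixed point of the map
\[
\Psi(W):=\frac A\alpha\Bigl(\beta+\frac X{1+\gamma X}\Bigr),\qquad\text{where}\quad X=\frac{pW^\sigma}{\alpha A^\sigma}.
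\]
This map is a $p$-adic contraction of $\cT$. So we need only check that it preserves the closed set $B+Z+\cN$.

Write $A^\sigma=A^p+pG$ with $G\in\cS$. For $C\in\cS$, $j\geq0$ and $0\leq e\leq\epsilon_j$ we have
\[
pA^{-p-1}\bigl(p^jCA^{-e}\bigr)^\sigma=\sum_{i\geq0}\binom{-e}i\,p^{j+1+i}\,C^\sigma G^i\,A^{-(pe+p+1+pi)}.
\]
The number $pe+p+1+pi$ is smaller than $\epsilon_{j+1+i}$ unless $i=0$ and $e=\epsilon_j$. Thus the sum lies in $\cN$ when $e<\epsilon_j$, and it lies in $p^{j+1}C^pA^{-\epsilon_{j+1}}+\cN$ when $e=\epsilon_j$.

Now let $W\in B+Z+\cN$. The computation above gives $pA^{-p-1}W^\sigma\in Z+\cN$. It follows that $X$ and $X/(1+\gamma X)$ lie in $Z+\cN$. Since $\beta-B\in p\cS\subset\cN$, we conclude that $\Psi(W)\in B+Z+\cN$.
\end{proof}

\subsection{The filtration of $y_n$}

\begin{proposition}\label{prop:y}
For $n\geq0$ and $m\geq1$ we have $\ff_m(y_n)\leq(p+1)p^{n+m-1}$. The reduction of $y_n$ modulo $p$ is the $q$-expansion of an element $Y_n\in\Mb$ of weight $(p+1)p^n$ with
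\[
Y_n\equiv B^{p^n}\pmod{A\Mb}.
\]
\end{proposition}

\begin{proof}
Put $N=n+m-1$ and $e=d_N-(w_n-2)/(p-1)$, so that $w_n+(p-1)e=(p+1)p^N$. For fixed $m$ we prove by induction on $n$ that
\begin{equation}\label{eq:top}
y_n\in p^{m-1}B^{p^N}A^{-e}+A^{1-e}\cS+p^m\cT.
\end{equation}
For $n=0$ this follows from Lemma~\ref{lem:E2}. Suppose that $n\geq1$. Since $w_n\leq p^n+1\leq p^N+1$, we have
\[
(p-1)(e-d_{N-1})=(p^2-1)p^{N-1}-(w_n-2)>0,
\]
and so $d_{N-1}\leq e-1$. By Lemma~\ref{lem:y}, and Lemma~\ref{lem:E2} with modulus $p^{N+1}$, we obtain
\[
g_n\in p^{m-1}\bigl(B^{p^N}+AC_N\bigr)A^{-e}+A^{-d_{N-1}}\cS[1/p]+p^m\cT.
\]
Now let $1\leq r\leq n/2$. By induction there is $W\in A^{-d_{N-2r}}\cS$ with $y_{n-2r}\equiv W\pmod{p^m\cT}$. Then
\[
p^{-r}y_{n-2r}^{\,p^r}\equiv p^{-r}W^{p^r}\pmod{p^m\cT}.
\]
Since $p^rd_{N-2r}\leq d_{N-r}\leq d_{N-1}$, the right side lies in $A^{-d_{N-1}}\cS[1/p]$. Thus \eqref{eq:yn} gives \eqref{eq:top} with $\cS[1/p]$ in place of $\cS$. As $y_n\in\cT$, we obtain \eqref{eq:top} itself from \eqref{eq:sat}.

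The bound for $\ff_m(y_n)$ now follows from \eqref{eq:pole}. When $m=1$ it shows that the reduction $Y_n$ of $A^ey_n$ lies in $\Mb$. By \eqref{eq:top}, $Y_n-B^{p^n}$ is divisible by $A$ in $\Mb[\Delta^{-1}]$, and hence in $\Mb$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{lemma}\label{lem:indep}
The reductions of the series $h\,y^{[a]}$ form a basis for the image of $\Mb$ in $\F_p[\![q]\!]$. Those with $\phi(h,a)\leq k$ and $\phi(h,a)\equiv k\pmod{p-1}$ form a basis for the image of $\M_k$.
\end{lemma}

\begin{proof}
The element $hY^{[a]}\in\Mb$ has weight $\phi(h,a)$. By Proposition~\ref{prop:y} it is congruent to $hB^a$ modulo $A$. The products $hB^a$ form a basis of $\Mb/A\Mb$, so the $hY^{[a]}$ form a homogeneous basis of $\Mb$ over $\F_p[A]$. Both assertions follow on setting $A=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Since $pw_n=w_{n+2}$, the following product telescopes:
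\[
\sum_{a\geq0}t^{\wt(y^{[a]})}=\prod_{n\geq0}\frac{1-t^{pw_n}}{1-t^{w_n}}=\frac1{(1-t^2)(1-t^{p+1})}.
\]
Together with \eqref{eq:H} this gives
\begin{equation}\label{eq:count}
\sum_{b,h,a}t^{(p-1)b+\wt(h\,y^{[a]})}=\frac1{(1-t^2)(1-t^4)(1-t^6)}=\sum_kd(k)t^k.
\end{equation}
So exactly $d(k)$ of the products $A^bh\,y^{[a]}$ have weight $k$. In a given weight the pair $(h,a)$ determines $b$. Hence these products are linearly independent modulo $p$ by Lemma~\ref{lem:indep}. They therefore form a basis of $\Q\otimes\QM_k$, and a rational combination of them is $p$-integral only if all of its coefficients are. This proves (1). Part (2) follows from Lemma~\ref{lem:indep}, since $\phi(h,a)\equiv\wt(h\,y^{[a]})\pmod{p-1}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:mixed}}\label{sec:mixed}

With $u=e^z=1+s$ as before, define
\[
L(u):=\prod_{d\geq1}\Bigl(\frac{1-q^du^{-1}}{1-q^du}\Bigr)^{d^{p-2}}\in1+s\Lambda[\![s]\!].
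\]
Then
\begin{equation}\label{eq:logL}
\log L=2\sum_{j\geq0}F_j\frac{z^{2j+1}}{(2j+1)!},\qquad F_j:=\sum_{d,e\geq1}d^{p-2}e^{2j}q^{de}.
\end{equation}
For $j\geq1$ the series $F_j$ equals $\theta^{2j}G_{p-1-2j}$ if $2j<p-2$, and $\theta^{p-2}G_{2j-p+3}$ if $2j>p-2$. In either case it is quasimodular of weight $p-1+2j$. We also have $F_0=G_{p-1}-c$, where $c$ is the constant term of $G_{p-1}$. By the Clausen--von Staudt theorem, $v_p(c)=-1$.

Let $l_n$ be the coefficient of $s^{p^n}$ in $\log L$, and define
\begin{equation}\label{eq:xn}
x_n:=l_n-\sum_{r=1}^np^{-r}x_{n-r}^{\,p^r}.
\end{equation}
By \eqref{eq:ghost}, $x_n$ is the coordinate of $L$ with index $p^n$, so it is $p$-integral. By \eqref{eq:logL}, the weights which occur in $l_n$ are at most $p^n+p-2\leq p^n(p-1)$. It follows by induction that $x_n\in\QM_{\leq p^n(p-1)}$.

\begin{lemma}\label{lem:diamond}
Let $\lambda=1+p^{n+1}$. Then $\langle\lambda\rangle x_i\equiv x_i\pmod p$ for $i<n$, and $\langle\lambda\rangle x_n\equiv x_n+\kappa\pmod p$ for some $\kappa\in\zp^\times$.
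\end{lemma}

\begin{proof}
Write $2(\lambda^{p-1}-1)c=p^n\kappa$, so that $\kappa\in\zp^\times$. Applying $\langle\lambda\rangle$ to the coefficients in \eqref{eq:logL} gives
\[
(\langle\lambda\rangle L)(u)=L(u^\lambda)^{\lambda^{p-2}}\,u^{p^n\kappa}.
\]
Modulo $(p,s^{p^n+1})$ we have $u^\lambda\equiv u$, $L^{p^{n+1}}\equiv1$ and $u^{p^n\kappa}\equiv1+\kappa s^{p^n}$. Hence
\[
\langle\lambda\rangle L\equiv L+\kappa s^{p^n}\pmod{(p,s^{p^n+1})}.
\]
The lemma follows from the description of the coordinates in Section~\ref{sec:background}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
The listed products lie in $\QM_{\leq k}$, and by \eqref{eq:count} their number equals the rank of this module. It is therefore enough to show that they are linearly independent modulo $p$. We prove this for the products with $b<p^n$ by induction on $n$. The case $n=0$ is Lemma~\ref{lem:indep}.

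Suppose that $\sum_{i<p}D_ix_n^i\equiv0\pmod p$, where each $D_i$ is a $\zp$-combination of products with $b<p^n$. The operator $\langle1+p^{n+1}\rangle$ preserves $p$-integrality, and so it preserves congruences. By Lemma~\ref{lem:diamond} it fixes each $D_i$ modulo $p$. Applying it repeatedly, we find that the polynomial $\sum_{i<p}D_iX^i$ has the $p$ distinct roots $x_n+j\kappa$, $0\leq j<p$, in the domain $\F_p[\![q]\!]$. Hence every $D_i$ vanishes modulo $p$, which completes the induction.
\end{proof}

\section{Proof of Theorems~\ref{thm:relations}, \ref{thm:index} and \ref{thm:sqrt}}\label{sec:rest}

\begin{proof}[Proof of Theorem~\ref{thm:relations}]
By Proposition~\ref{prop:y}, the form $T_n-A^{(w_{n+1}-w_n)/(p-1)}y_n$ either vanishes modulo $p$ or has filtration less than $(p+1)p^n$. The only basis element of weight $w_{n+1}$ with $a\geq p^{n+1}$ is $y_{n+1}$. So Theorem~\ref{thm:basis} gives \eqref{eq:rel}, with $r_n$ as stated and with some $u_n\in\zp$.

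To find $u_n$ modulo $p$, let $D=\partial/\partial E_2$. By \eqref{eq:yn}, \eqref{eq:gn} and induction, the series $p^jDy_j$ is $p$-integral and congruent to $1$ modulo $p$ for each $j$. Every term of $r_n$ which contains $y_n$ has a coefficient divisible by $p$. Hence $p^nDr_n\equiv p^nDT_n\equiv0\pmod p$. Applying $p^nD$ to \eqref{eq:rel} now gives $u_n\equiv1\pmod p$.

Let $X_0,X_1,\dots$ be variables of weights $w_0,w_1,\dots$. Let $\rho_n$ be the difference of the two sides of \eqref{eq:rel}, with each $y_i$ replaced by $X_i$, and put
\[
R_n:=\zp[E_4,E_6,X_0,\dots,X_n]/(\rho_0,\dots,\rho_{n-1}).
\]
Since the $u_i$ are nonzero, we have $R_n[1/p]=\Q[E_2,E_4,E_6]$. We will show that $R_n$ has no $p$-torsion.

The reduction $\bar\rho_i$ modulo $p$ does not involve $X_{i+1}$. Introduce a second grading in which $E_4$, $E_6$ and $X_i$ have degrees $4$, $6$ and $(p+1)p^i$. Modulo $A$, the part of highest degree in $\bar\rho_0$ is $B$, and in $\bar\rho_i$ for $i\geq1$ it is $X_{i-1}^p$. By induction on the degree, the ring
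\[
\F_p[E_4,E_6,X_0,\dots,X_n]/(\bar\rho_0,\dots,\bar\rho_n,A,X_n)
\]
is spanned by the $hX^{[a]}$ with $a<p^n$, so it is finite. The $n+3$ listed elements are homogeneous for the weight. They are thus a homogeneous system of parameters in a polynomial ring, and so they form a regular sequence.

It follows that $R_n/pR_n$ has Hilbert series $\sum d(k)t^k$, which is also that of $R_n[1/p]$. Hence $R_n$ has no $p$-torsion, and it maps isomorphically onto $\zp[E_4,E_6,y_0,\dots,y_n]$. By Theorem~\ref{thm:basis} the union of these rings is $\QM$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
For (1), regard $R_0=\zp[E_2,E_4,E_6]\subset R_1\subset\cdots$ as subrings of $\QM$. By \eqref{eq:rel}, the element $r=py_{n+1}$ lies in $R_n$, and its image in $R_n/pR_n$ is $-\bar\rho_n$. By the last proof this is not a zero divisor.

Choose homogeneous elements $e_i\in R_n$ which lift a basis of $R_n/(p,r)$. Then the products $e_ir^j$ form a $\zp$-basis of $R_n$, and the products $e_i(r/p)^j$ form one of $R_{n+1}$. The index of $R_n$ in $R_{n+1}$ in weight $k$ is therefore $p^{\sum j}$, where the sum runs over the $e_ir^j$ of weight $k$. Exactly $d(k-Jw_{n+1})$ of these have $j\geq J$, so the exponent is $\sum_{J\geq1}d(k-Jw_{n+1})$. Summing over $n\geq0$ gives (1).

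For (2), and for nonzero $f$, let $\varepsilon(f)$ be the least integer $e$ with $p^ef\in\zp[E_2,E_4,E_6]$. By Gauss's lemma $-\varepsilon$ is a valuation. Put $\varepsilon_n=\varepsilon(y_n)$. Lemma~\ref{lem:y} gives $\varepsilon(g_n)=n$, so $\varepsilon_0=0$, $\varepsilon_1=1$ and $\varepsilon_2=2$. We claim that
\[
\varepsilon_n=p\varepsilon_{n-2}+1\qquad(n\geq3).
\]
By induction we have $\varepsilon_{j+2}\geq p\varepsilon_j+1$ whenever $j+2<n$. Hence the values $p^r\varepsilon_{n-2r}+r$, which $\varepsilon$ takes on the terms of the sum in \eqref{eq:yn}, decrease strictly with $r$. The first of them is $p\varepsilon_{n-2}+1\geq p(n-2)+1>n$. The claim follows, and it gives
\[
\frac{\varepsilon_n+1/(p-1)}{w_n}=
\begin{cases}
p/(p^2-1)&\text{if $n$ is odd,}\\
(2p-1)/(2p(p-1))&\text{if $n\geq2$ is even.}
\end{cases}
\]
The second value is the larger one. So every basis element $f$ of weight $k$ satisfies
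\[
\varepsilon(f)=0\qquad\text{or}\qquad\varepsilon(f)\leq\frac{(2p-1)k}{2p(p-1)}-\frac1{p-1}.
\]
The bound follows, because $F/p^m\in\QM_k$ and $\varepsilon(F/p^m)=m\geq1$. It is attained by $F=p^{\varepsilon_{2j}}y_{2j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
We first prove the following statement by induction on $m$. Let $N\geq0$, and suppose that $f\in\V_k$ satisfies
\begin{equation}\label{eq:hyp}
\ff_j(f)<(p+1)p^{N+j-1}\qquad(1\leq j\leq m).
\end{equation}
Then $f$ is congruent modulo $p^m$ to a $\zp$-combination of products $A^bh\,y^{[a]}$ of weight $k$ with $b\in\Z$ and $a<p^{N+m-1}$.

By Lemma~\ref{lem:indep} we have $f\equiv f_0\pmod p$, where $f_0$ is a combination of such products with $\phi(h,a)<(p+1)p^N$. This settles the case $m=1$. By Proposition~\ref{prop:y} and \eqref{eq:ff},
\[
\ff_j\bigl(A^bh\,y^{[a]}\bigr)\leq p^{j-1}\phi(h,a),
\]
so $f_0$ also satisfies \eqref{eq:hyp}. By \eqref{eq:ff} again, $(f-f_0)/p$ satisfies \eqref{eq:hyp} with $(N,m)$ replaced by $(N+1,m-1)$. This completes the induction.

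Now let $f\in\M_k$; we may assume that $k>0$. Take the least $N\geq0$ with $k<(p+1)p^N$. Then $p^N\leq k$, and \eqref{eq:hyp} holds. Put $J=N+m-1$. For $a<p^J$ we have
\[
\wt\bigl(h\,y^{[a]}\bigr)\leq2p-10+\sum_{n<J}(w_{n+2}-w_n)=w_J+w_{J+1}+p-13.
\]
The sum $w_J+w_{J+1}$ equals $(p+3)p^{J/2}$ for even $J$, and it equals $(3p+1)p^{(J-1)/2}\leq(p+3)p^{J/2}$ for odd $J$. Therefore
\[
\wt\bigl(h\,y^{[a]}\bigr)\leq2p^{1+J/2}\leq2\sqrt{p^{m+1}k}.
\]
If $f\equiv0\pmod{p^m}$ there is nothing to prove. Otherwise let $n$ be the least exponent $b$ which occurs in the combination. Then $f\equiv A^ng\pmod{p^m}$ with $g\in\QM_{k'}$, where $k'=k-n(p-1)\leq2\sqrt{p^{m+1}k}$. If $n<0$, then $k<k'$, and we take $g=f$ and $n=0$ instead.
\end{proof}

\end{document}
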